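\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{Symmetries and general similarity solutions of the dark Ito systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupled Ito systems are studied for any finite number of commuting nilpotent dark parameters. All Lie point symmetries are found: they are the translations, one scaling and the derivations of the parameter algebra. Every traveling wave, including those twisted by a derivation, is shown to have a finite expression in the Weierstrass sigma function. The self-similar solutions of the Ito equation are expressed by the fifth Painlev\'e transcendent, and every self-similar reduction of the coupled systems is proved to have the Painlev\'e property. As an application, the solitons that carry a localized, exponentially growing partner field are determined.
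\end{abstract}

\maketitle

\section{Introduction}

Dark matter and dark energy are known only through their influence on visible matter. By analogy, Kupershmidt gave the name dark equations to integrable systems with additional, linearly coupled fields \cite{kup}. Lou generated such partner fields by expanding an ordinary field in dark parameters \cite{lou11}, and later extended the construction to several nilpotent parameters \cite{lou24}. The resulting models include the perturbation equations of Ma and Fuchssteiner \cite{mf} and are closely related to algebra-valued hierarchies \cite{sz}. Their Lax pairs and higher symmetries are inherited from the original equation, and some solutions follow by differentiating known ones with respect to parameters. It is less clear how to obtain all solutions of a given reduction, because the coupled systems have symmetries that the original equation lacks.

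We study this question for the Ito equation \cite{ito}
\begin{equation}\label{ito}
u_{tt}+u_{xxxt}+6(u_xu_t)_x=0 .
\end{equation}
Ren, Liu and Liu \cite{rll} introduced its dark extensions and treated one and two dark parameters. They found the point symmetries in these two cases, and the traveling wave of the first partner field on a trigonometric background. Their similarity examples use only translations and end with the reduced equations.

Here the number of parameters and their multiplication table are arbitrary, and the whole symmetry algebra is used. The main results are a finite formula for all traveling type reductions (Theorem 4), the integration of the scaling reduction of \eqref{ito} by Painlev\'e V (Theorem 3), and the Painlev\'e property of all its dark extensions (Theorem 5).

The tools are classical: the Laurent expansion of Weiss, Tabor and Carnevale \cite{wtc}, applied to bilinear equations of this type in \cite{grh}, and the methods of Hermite, Picard and Halphen for linear equations \cite{ince,guw}. Hermite functions also underlie the elliptic solitons of the KdV, KP and BKP equations \cite{lz,sf}. Painlev\'e equations are known to arise from many integrable hierarchies \cite{kik,lwz}, but we have not found the reduction of Theorem 3 in the literature.

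Section II gives the general system, its symmetries and its reductions. Section III deals with one dark parameter and Section IV with any number of them. Section V summarizes the results and their limits.

\section{General dark Ito system and its symmetries}

Let $\A=\mathbb R\oplus\m$ be a commutative associative algebra with unit, where $\m$ is a nilpotent ideal with basis $\alpha_1,\dots,\alpha_n$. The dark Ito system is \eqref{ito} for $u=u_0+\sum u_k\alpha_k$. We call $u_0$ the scalar part and the other $u_k$ the partner fields. The systems of \cite{rll} correspond to $\A_n=\mathbb R[\alpha]/(\alpha^{n+1})$ with $\alpha_k=\alpha^k$. An analytic function of arguments in $\A_{\mathbb C}=\A\otimes\mathbb C$ is defined by its Taylor series about their scalar parts. This series terminates, and analytic identities remain valid.

A derivation of $\A$ is a linear map with $\delta(pq)=(\delta p)q+p\,\delta q$. The maps $e^{t\delta}$ are then automorphisms, so $\delta1=0$ and $\delta\m\subset\m$.

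\begin{theorem}
The Lie point symmetries $X\partial_x+T\partial_t+Y\cdot\partial_u$ of the dark Ito system are exactly
\begin{equation}\label{sym}
X=C_1x+C_2,\qquad T=3C_1t+C_3,\qquad Y=(\delta-C_1)u+a,
\end{equation}
where $C_i\in\mathbb R$, $a\in\A$ and $\delta$ is a derivation. For $\A_n$ they form an algebra of dimension $2n+4$.
\end{theorem}

\begin{proof}
The invariance condition \cite{olver} is
\[
Y^{tt}+Y^{xxxt}+6(Y^{xx}u_t+u_{xx}Y^t+Y^xu_{xt}+u_xY^{xt})=0,
\]
where $u_{xxxt}$ is eliminated by \eqref{ito} and the other derivatives are free. Let $D_x,D_t$ be the total derivatives. The coefficients of $u_{xxxx}$ and $u_{xxtt}$ are $-D_tX$ and $-3D_xT$, so $X=X(x)$ and $T=T(t)$. The coefficient of $u_{xxx}$ is then $D_tY_u$, so $Y=N(x)u+g(x,t)$ with a linear map $N(x)$.

The coefficients of $u_{tt}$ and $u_{xxt}$ give $T'=3X'$ and $N'=X''$. Hence $X'=C_1$ and $N$ are constant. Put $N=\delta-C_1$ and $\Delta(p,q)=(\delta p)q+p\,\delta q-\delta(pq)$. The remaining condition is
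\[
\Delta(u_{xx},u_t)+\Delta(u_x,u_{xt})+g_tu_{xx}+g_xu_{xt}+g_{xx}u_t+g_{xt}u_x+\tfrac16(g_{tt}+g_{xxxt})=0 .
\]
It holds exactly when $\Delta=0$ and $g$ is constant. Finally, a derivation of $\A_n$ is fixed by the arbitrary element $\delta\alpha\in\m$, which gives $3+(n+1)+n$ parameters.
\end{proof}

Consider the solutions invariant under \eqref{sym} with $(X,T)\ne0$. If $C_1=0$ and $C_2C_3\neq0$, we normalize $C_3=1$, $C_2=c$ and obtain
\begin{equation}\label{tw}
u=e^{t\delta}U(\xi)+\int_0^te^{s\delta}a\,ds,\qquad \xi=x-ct,\quad c\ne0 .
\end{equation}
We call these traveling waves, twisted if $\delta\ne0$. If $C_1\neq0$, we can arrange $C_1=\frac13$ and $C_2=C_3=a_0=0$ by normalization and translations. For $t>0$ this gives the self-similar solutions
\begin{equation}\label{ss}
u=t^{\delta-1/3}U(\xi)+\int_1^ts^{\delta-4/3}a\,ds,\qquad \xi=xt^{-1/3}.
\end{equation}
The reflection $(x,t,u)\to(-x,-t,-u)$ covers $t<0$. Both substitutions lead to
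\begin{equation}\label{red}
W'''+6(U'W)'+(\delta-4\gamma)W-\rho W'=0,\qquad W=(\delta-\gamma)U+a-\rho U',
\end{equation}
where $\rho=c+\gamma\xi$. Here $\gamma=0$ for \eqref{tw}, and $(c,\gamma)=(0,\frac13)$ for \eqref{ss}.

From now on $\xi$, $U$, $a$ and $\delta$ may be complex. By triangularizing $\delta$ on each $\m^j/\m^{j+1}$, we choose the basis so that $\alpha_i\alpha_k$ and $\delta\alpha_k-\lambda_k\alpha_k$ involve only $\alpha_l$ with $l>k$. The partner equations in \eqref{red} then read
\begin{equation}\label{tri}
L(\lambda_k)U_k=G_k,\qquad k=1,\dots,n,
\end{equation}
where
\[
L(\lambda)\phi=\chi'''+6(U_0'\chi+W_0\phi')'+(\lambda-4\gamma)\chi-\rho\chi',\qquad \chi=(\lambda-\gamma)\phi-\rho\phi'.
\]
The term $G_k$ is a polynomial of degree at most two in $U_1,\dots,U_{k-1}$ and their derivatives up to order three.

Two characteristic reductions with $C_1=0$ remain. If $C_3=0$, then $u=e^{x\delta}U(t)+\int_0^xe^{s\delta}a\,ds$ and
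\[
U''+\delta^3U'+6\delta\bigl((\delta U+a)U'\bigr)=0 .
\]
If $C_2=0$, we get \eqref{red} with $\rho=\gamma=0$, whose scalar part is $a_0U_0''=0$. In the first case, and in the second when $a_0\ne0$, $U_0'$ is constant. Each $U_k$ then obeys a nontrivial linear equation with constant coefficients, forced by the earlier components. By induction it is an exponential polynomial, that is, a finite sum of polynomials times exponentials. When $C_2=a_0=0$, the background $u_0(x)$ is arbitrary and the reduction is underdetermined. We leave this case aside.

\section{Ito system with one dark parameter and its solutions}

Let $\A=\A_1$ and $\delta\alpha=\lambda\alpha$.

\subsection{Traveling wave solutions with Hermite functions}

For $\gamma=0$, the scalar part of \eqref{red} integrates to
\[
cU_0'''+6cU_0'^2-(c^2+6a_0)U_0'=\text{const}.
\]
Either $U_0'$ is constant or, after a complex shift of $\xi$,
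\begin{equation}\label{bg}
U_0'=b_0-\wp(\xi;g_2,g_3),\qquad b_0=\frac{c^2+6a_0}{12c}.
\end{equation}
We write $\wp,\zeta,\sigma$ for the Weierstrass functions and $\Gamma$ for the lattice of poles of $\wp$. It has rank two if $g_2^3\ne27g_3^2$, and rank one or zero otherwise.

The case $\lambda=0$ is covered by \eqref{plain} below. For $\lambda=c\mu\ne0$, a shift of $U_1$ removes $a_1$, and the partner field is $u_1=e^{\lambda t}U_1(\xi)$. We have $L(\lambda)\Psi'=-c(M\Psi)'$, where
\begin{equation}\label{M}
M=\partial^4-12\wp\,\partial^2-\mu(\partial^3-6\wp\,\partial+\beta\partial)-c\mu^2,\qquad \beta=6b_0-2c .
\end{equation}
Since $M1$ is a nonzero constant, each solution is $U_1=\Psi'$ for a unique $\Psi$ with $M\Psi=0$.

Put $P=\wp(\nu)$, $Q=\wp'(\nu)$ and $\Phi=e^{-\zeta(\nu)\xi}\sigma(\xi+\nu)/\sigma(\xi)$. Hermite's relations $\Phi''=(2\wp+P)\Phi$ and $2(\wp-P)\Phi'=(\wp'-Q)\Phi$ give, on differentiation,
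\[
\Phi'''-6\wp\Phi'=-3P\Phi'+2Q\Phi,\qquad
\Phi''''-12\wp\Phi''=-4Q\Phi'+(9P^2-3g_2)\Phi .
\]
Thus $e^{-\kappa\xi}M(e^{\kappa\xi}\Phi)$ is a combination of $\Phi'$ and $\Phi$ with constant coefficients. It vanishes when
\begin{subequations}\label{curve}
\begin{align}
&4\kappa^3-12\kappa P-4Q=\mu(3\kappa^2-3P+\beta),\\
&\kappa^4+6\kappa^2P+8\kappa Q+9P^2-3g_2=\mu(\kappa^3+3\kappa P+2Q+\beta\kappa)+c\mu^2,\\
&Q^2=4P^3-g_2P-g_3 .
\end{align}
\end{subequations}

\begin{theorem}
Let $g_2^3\ne27g_3^2$. For all but finitely many $\mu$, the system \eqref{curve} has four distinct solutions $(\kappa,P,Q)$. The corresponding functions $U_1=(e^{\kappa\xi}\Phi)'$ form a fundamental system of $L(c\mu)$.
\end{theorem}

\begin{proof}
Write $(\kappa,P,Q)=(z\hat\kappa,z^2\hat P,z^3\hat Q)$ and let $\mu\to\infty$. With $z^3=\mu$, the limiting equations are
\[
\hat P=\hat\kappa^2,\qquad \hat\kappa^3+3\hat\kappa\hat P+2\hat Q+c=0,\qquad \hat Q^2=4\hat P^3 .
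\]
They have three simple solutions, given by $\hat Q=2\hat\kappa^3$ and $8\hat\kappa^3=-c$.

With $z=\mu$, the limit is \eqref{curve} with $\mu=1$ and $\beta=c=g_2=g_3=0$. Put $\hat P=q^2$ and $\hat Q=2q^3$. The first two equations hold at $(\hat\kappa,q)=(\frac56,\frac16)$, where their Jacobian matrix has rows $(3,-3)$ and $(\frac12,\frac32)$.

The implicit function theorem now gives four distinct solutions for large $|\mu|$. The set of $\mu$ with at least four solutions is constructible by Chevalley's theorem, so its complement is finite.

Each $e^{\kappa\xi}\Phi$ is a joint eigenfunction of the translations by $\Gamma$. If two have the same multipliers, their ratio is elliptic with at most one simple pole per cell. It is then constant, and the two triples coincide. Distinct triples therefore give linearly independent functions.
\end{proof}

\subsection{Similarity reduction solutions with the fifth Painlev\'e transcendent}

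For \eqref{ss}, put $S=\xi U_0$, so that $W_0=-S'/3$. The scalar part of \eqref{red} integrates to
\[
S'''+6(S/\xi)'S'-\tfrac13\xi S'-S=K .
\]
With $\vartheta=\xi\,d/d\xi$, this is
\[
\vartheta(\vartheta-1)(\vartheta-2)S+6(\vartheta S)(\vartheta S-S)=\xi^3\bigl(\tfrac13\vartheta S+S+K\bigr).
\]
Under the shift $S=H+\xi^3/18-1/24$ the terms in $\xi^6$ cancel, and we get
\[
\vartheta(\vartheta-\tfrac32)^2H+6(\vartheta H)(\vartheta H-H)+\xi^3\bigl(\tfrac43\vartheta H-2H+\tfrac5{12}-K\bigr)=0 .
\]
Now set $r^2=-16\xi^3/27$, $\ell=5/36-K/3$ and $H=\frac32(h(r)+\ell)$. Since $\vartheta=\frac32r\,d/dr$,
\begin{equation}\label{third}
r^2h_{rrr}+rh_{rr}+6rh_r^2-4(h+\ell)h_r-r(rh_r-h)=0 .
\end{equation}
Multiplied by $2h_{rr}$, the left side is the derivative of
\[
(rh_{rr})^2+4h_r^2(rh_r-h)-4\ell h_r^2-(rh_r-h)^2 .
\]
Choose $\theta_1,\theta_2$ so that this constant is $-4\theta_1^2\theta_2^2$ and $\ell=\theta_1^2+\theta_2^2$. Then
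\begin{equation}\label{pv}
(rh_{rr})^2=(h-rh_r+2h_r^2)^2-4(h_r^2-\theta_1^2)(h_r^2-\theta_2^2).
\end{equation}
This is the Jimbo--Miwa--Okamoto form of Painlev\'e V with parameters $(\theta_1,-\theta_1,\theta_2,-\theta_2)$ \cite{jm,oka}. The steps are reversible if $h_{rr}\not\equiv0$, and the linear solutions are read off from \eqref{third}. We have proved the following.

\begin{theorem}
The self-similar solutions of the scalar Ito equation are exactly
\begin{equation}\label{sol5}
u_0=\frac{x^2}{18t}+\frac{3}{2x}\Bigl(h(r)+\theta_1^2+\theta_2^2-\frac1{36}\Bigr),\qquad r^2=-\frac{16x^3}{27t}.
\end{equation}
Here $\theta_1,\theta_2$ are arbitrary, and either $h$ solves \eqref{pv} with $h_{rr}\not\equiv0$, or $h=Br-2B^2$ with $B(2B^2-\theta_1^2-\theta_2^2)=0$.
\end{theorem}

For example, $u_0=0$ corresponds to $h=r^2/16-1/9$ with $(\theta_1,\theta_2)=(\frac13,\frac16)$, and $u_0=1/x$ to $h=r^2/16+2/9$ with $(\frac23,\frac16)$.

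Let $\mathcal U(\xi;\mathbf z)$ be the profile $U_0$ of \eqref{sol5} with Cauchy data $\mathbf z=(U_0,U_0',U_0'',U_0''')$ at a fixed point $\xi\neq0$. The operator $L(0)$ is the linearization of the scalar equation, so the four functions $\partial\mathcal U/\partial z_j$ form a fundamental system for it. This gives the partner field for $\lambda=0$. Other values of $\lambda$ are included in Theorem 5.

\section{Ito system with any number of dark parameters and its solutions}

Solving \eqref{tri} step by step could produce logarithms at the poles of $U_0$. We first show that this never happens, whatever $\A$ and $\delta$ are.

\begin{lemma}
Let $U$ solve \eqref{red}, and let $U_0$ have a pole at $\xi_*$ with $\rho(\xi_*)\ne0$. Then $U-(\xi-s)^{-1}$ is holomorphic at $\xi_*$ for some $s\in\A_{\mathbb C}$ with scalar part $\xi_*$.
\end{lemma}

\begin{proof}
The balance of $W_0'''$ and $6(U_0'W_0)'$ shows that the pole of $U_0$ is simple with residue one. Put $y=\xi-s$ and seek a formal solution
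\[
\tilde U=\frac1y+d+\sum_{j\ge0}\frac{v_jy^{j+1}}{j+1},\qquad
\tilde W=\frac p{y^2}+\sum_{j\ge0}w_jy^j,
\]
with all coefficients in $\A_{\mathbb C}$. Give $p,v_j,w_j$ the weights $2,\,j+2,\,j+4$. For an expression $f$ of weight $m$, write $\dot f=(\delta-m\gamma)f$ and give it weight $m+3$. The dot obeys the Leibniz rule. Since $\delta y=-\delta s$, the definition of $W$ gives
\[
p=c+\gamma s+\delta s,\qquad w_0=(\delta-\gamma)d+a-pv_0,\qquad w_j=\dot v_{j-1}/j-pv_j\quad(j\ge1).
\]
The element $p$ is invertible, because its scalar part is $\rho(\xi_*)$.

Put $G=v_0-p/6$. The first nontrivial orders of \eqref{red} are $y^{-3}$ and $y^{-2}$. They read
\[
w_0=pG,\qquad \dot p=6(pv_1-w_1).
\]
These equations determine $v_0,v_1$ and imply $\dot G=2w_1$. The order $y^{-1}$ is empty. The coefficient of $y^0$ is
\[
\dot w_0-pw_1+6(pv_3+v_0w_1+v_1w_0)=2pJ,\qquad J=w_1+3v_3+6Gv_1 ,
\]
so $J=0$ determines $v_3$. The coefficient of $y^1$ is
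\[
\dot w_1-2pw_2+3\dot v_3+12(v_0w_2+v_1w_1+v_2w_0)=\dot w_1+3\dot v_3+6G\dot v_1+6\dot Gv_1=\dot J,
\]
which then vanishes automatically. For $j\geq5$, the order $y^{j-3}$ contains $v_j$ with coefficient $-(j-2)(j-4)(j+3)p$ and determines it. Hence there is exactly one formal solution for each choice of $s,d,v_2,v_4$. Its components are formal Laurent series in $\xi-\xi_*$.

Choose the scalar parts of these four parameters so that $\tilde U_0=U_0$. Suppose that $\tilde U_i=U_i$ for $i<k$. Then $\tilde U_k$ solves \eqref{tri}, which has a meromorphic right side and a regular singular point at $\xi_*$. The series $\tilde U_k$ therefore converges.

Now add multiples of $\alpha_k$ to $s,d,v_2,v_4$. By the choice of basis, the earlier components are unchanged and $\tilde U_k$ changes linearly. The four increments solve $L(\lambda_k)\phi=0$ and have leading exponents $-2,0,3,5$, so they form a fundamental system. We can thus arrange $\tilde U_k=U_k$, and induction on $k$ ends the proof.
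\end{proof}

\subsection{Traveling wave solutions with the sigma function}

\begin{theorem}
Let $U$ be the profile of a traveling wave \eqref{tw}, for arbitrary $\A$, $\delta$ and $a$. If $U_0'$ is constant, every $U_k$ is an exponential polynomial. Otherwise, with $U_0$ as in \eqref{bg},
\begin{equation}\label{main}
U=b_0\xi+\text{\rm const}+\frac{\tau'}{\tau},\qquad
\tau=\sum_j\varepsilon_j\,\xi^{\,l_j}e^{\kappa_j\xi}\sigma^{(m_j)}(\xi+\nu_j).
\end{equation}
The sum is finite and has scalar part $\sigma(\xi)$, with $\varepsilon_j\in\A_{\mathbb C}$, $\kappa_j,\nu_j\in\mathbb C$ and integers $l_j,m_j\ge0$. For $\delta=0$ the solutions with nonconstant $U_0'$ are exactly
\begin{equation}\label{plain}
U=\frac{c^2+6a}{12c}\,\xi+\zeta(\xi-s;g_2,g_3)+C,\qquad s,g_2,g_3,C\in\A_{\mathbb C}.
\end{equation}
\end{theorem}

\begin{proof}
If $U_0'$ is constant, the operators in \eqref{tri} have constant coefficients and the claim follows by induction. For $\delta=0$, \eqref{plain} is a solution when the constants are scalars, and hence when they lie in $\A_{\mathbb C}$. It has $v_2=-g_2/20$ and $v_4=-g_3/28$, so it realizes every series in the Lemma. It remains to prove \eqref{main}.

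\emph{The poles.} The equations \eqref{tri} are regular outside $\Gamma$, so the Lemma makes $U$ meromorphic on $\mathbb C$. Let $R=1+\sum R_k\alpha_k$ solve $R'=(U-U_0)R$. Near $\omega\in\Gamma$, $R$ is $(\xi-s)/(\xi-\omega)$ times a holomorphic function. Thus each $R_k$ is meromorphic with at most simple poles on $\Gamma$. We show that $\tau=\sigma R$ has the stated form.

\emph{A linear system.} Give $U_k,U_k',U_k'',U_k''',R_k$ the degree $2^k$, for $1\le k\le n$. The derivative of each of these variables is a polynomial in the variables, of no higher degree, with coefficients in $\mathbb C[\wp,\wp']$. The vector $Z$ of all monomials of degree at most $2^n$ therefore satisfies
\begin{equation}\label{lin}
Z'=\mathcal N(\wp,\wp')Z
\end{equation}
with a polynomial matrix $\mathcal N$. At a regular point the variables can take arbitrary values, and distinct monomials are linearly independent. So the vectors obtained in this way span the solution space of \eqref{lin}. All its solutions are consequently meromorphic, and their $R_k$ entries have at most simple poles. Since $\mathcal N$ is $\Gamma$-periodic, the $\Gamma$-translates of $R_k$ span a finite-dimensional space.

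\emph{Rank two.} The translates of $\omega\mapsto\operatorname{Res}_\omega R_k$ also span a finite-dimensional space. This function on $\Gamma\cong\mathbb Z^2$ is therefore a finite sum of characters times polynomials. Put $\eta=\zeta(\xi+\omega)-\zeta(\xi)$. By Legendre's relation, $\omega$ and $\eta$ are independent linear forms on $\Gamma$. Hence the residue is a combination of terms $\omega^l\eta^me^{\kappa\omega+\nu\eta}$. On the other hand,
\[
\operatorname{Res}_{\xi=\omega}\frac{\xi^le^{\kappa\xi}\sigma^{(m)}(\xi+\nu)}{\sigma(\xi)}
=\omega^le^{\kappa\omega}\,\partial_\nu^m\bigl(e^{\nu\eta}\sigma(\nu)\bigr).
\]
The last factor is $e^{\nu\eta}$ times a polynomial in $\eta$, of degree $m$ if $\nu\notin\Gamma$ and $m-1$ if $\nu\in\Gamma$. We can thus cancel all poles of $R_k$ by subtracting finitely many such functions. The remainder is entire, and its translates still span a finite-dimensional space.

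Arrange a basis of this space in a column $E$. For generators $\omega_1,\omega_2$ of $\Gamma$ we have $E(\xi+\omega_j)=A_jE(\xi)$ with commuting invertible matrices. Choose a polynomial $B$ in $A_1$ with $e^{\omega_1B}=A_1$. Then $e^{-\xi B}E$ has period $\omega_1$. Its nonzero Fourier coefficients are eigenvectors of $e^{-\omega_2B}A_2$ with the distinct eigenvalues $e^{2\pi im\omega_2/\omega_1}$, so they are finite in number. The remainder is therefore an exponential polynomial, and \eqref{main} follows.

\emph{Rank one.} Here $\sigma=q^{-1}e^{-q^2\xi^2/6}\sinh q\xi$ for some $q\ne0$. The matrix $\mathcal N$ is bounded at both ends of the period strip, so the solutions of \eqref{lin} grow at most exponentially there. Form $e^{-\xi B}E$ from the translates of the entire function $R_k\sinh q\xi$. It is entire, periodic and of exponential growth, so its Fourier series is finite. Thus $R_k\sinh q\xi$ is an exponential polynomial. Since $e^{-q^2\xi^2/6}e^{q\xi}$ is a combination of $\sigma$, $\xi\sigma$ and $\sigma'$, we again get \eqref{main}.

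\emph{Rank zero.} Here $\sigma=\xi$, and $\mathcal N$ is rational and bounded at infinity. Halphen's theorem for systems \cite[Theorem 2.4]{guw} states that such a system, if all its solutions are meromorphic, has a basis of solutions of the form $e^{\kappa\xi}$ times a rational vector. The $R_k$ entry of each basis vector has no pole except possibly a simple one at $0$. So $\xi R_k$ is an exponential polynomial, which is of the form \eqref{main} because $\sigma'=1$.
\end{proof}

For $\A_n$, the field $U_k$ in \eqref{plain} is the coefficient of $\alpha^k$. The traveling waves of \cite{rll} are the case $n\le2$, $a=0$, $g_2=c^2/12$ and $g_3\equiv-c^3/216$ modulo $\m$. For twisted waves with generic $\lambda_k$, Theorem 2 solves \eqref{tri} by variation of constants, and Theorem 4 shows that the result can always be written without integrals.

As an application, consider a soliton on a constant background of $(u_x,u_t)$. After scaling its width to one, it is
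\begin{equation}\label{soliton}
u_0=\bar vx+\bar wt+\tanh\xi,\qquad c^2-(4+6\bar v)c+6\bar w=0,
\end{equation}
with real constants and $c\ne0$. Interactions on nonzero backgrounds have been studied in \cite{zwzl}. We call a partner $e^{\lambda t}U_1(\xi)$ localized if $U_1\not\equiv0$ and $U_1$ tends to zero with its derivatives as $\xi\to\pm\infty$.

\begin{corollary}
The soliton \eqref{soliton} has a localized partner with complex $\lambda=c\mu\ne0$ if and only if
\[
F(p)=p^4-\mu p^3-4p^2+(2c-6\bar v)\mu p-c\mu^2
\]
satisfies $F(p)=F(p-2)=0$ for some $p$ with $0<\operatorname{Re}p<2$. For $\bar w=0$, such partners exist exactly when $-8<c<0$, and their exponents are
\[
\lambda=\pm c\,\bigl(3-\sqrt{1-c}\,\bigr).
\]
\end{corollary}

\begin{proof}
Here $M=F(\partial)+\operatorname{sech}^2\xi\,(12\partial^2-6\mu\partial)$. Put $f=(1+e^{2\xi})\Psi$. From $F(p+2)-2F(p)+F(p-2)=48p^2-24\mu p$ we obtain
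\begin{equation}\label{split}
(1+e^{2\xi})^2M\Psi=F(\partial)f+e^{2\xi}F(\partial-2)f .
\end{equation}
If $U_1=\Psi'$ is localized, then $M\Psi=0$ forces $\Psi\to0$ at both ends. By the rank one case above, $f$ is an exponential polynomial. Its exponents must lie in $0<\operatorname{Re}p<2$. The two terms on the right of \eqref{split} then have no exponent in common, so both vanish, and $F(p)=F(p-2)=0$. Conversely, $f=e^{p\xi}$ gives a localized partner.

For $\bar w=0$ we have $F(p)=(p-\mu)(p^3-4p+c\mu)$. The cubic cannot vanish at both $p$ and $p-2$, since the difference of its values is $6p(p-2)$. So either $p=\mu$ and $(\mu-3)^2=1-c$, or $p-2=\mu$ and $(\mu+3)^2=1-c$. In both cases $0<\operatorname{Re}p<2$ is possible exactly when $1<1-c<9$.
\end{proof}

The first partner equation is the linearized Ito equation. The solitons with $\bar w=0$ and $-8<c<0$ are therefore linearly unstable solutions of \eqref{ito} itself.

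\subsection{Similarity reduction solutions and the Painlev\'e property}

\begin{theorem}
For arbitrary $\A$, $\delta$ and $a$, the profile $U$ of every self-similar solution \eqref{ss} is meromorphic on the universal cover of $\mathbb C\setminus\{0\}$. Its only poles are those of the function $U_0$ of Theorem 3. If $\delta=0$, the general solution is $U=3a+\mathcal U(\xi;\mathbf z)$ with $\mathbf z\in\A_{\mathbb C}^4$. If $\delta$ is nilpotent, all partner fields follow from $\mathcal U$ by quadratures.
\end{theorem}

\begin{proof}
A solution of \eqref{pv} with $h_{rr}\not\equiv0$ is the auxiliary Hamiltonian of a solution of the Painlev\'e V system, and is meromorphic on the universal cover of $r\ne0$ \cite{oka}. The linear solutions are meromorphic too. Hence $U_0$ has the stated property. Away from its poles, the equations \eqref{tri} are linear and regular, so the $U_k$ continue analytically along every path. At its poles the Lemma applies. The monodromy theorem gives the first two claims.

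For $\delta=0$, the shift by $3a$ removes $a$ from \eqref{red}. Taylor substitution in $\mathcal U$ then gives a solution with arbitrary Cauchy data. For nilpotent $\delta$, all $\lambda_k$ vanish, and \eqref{tri} is solved by variation of constants with the fundamental system $\partial\mathcal U/\partial z_j$.
\end{proof}

\section{Conclusions}

The point symmetries and one-parameter reductions of the dark Ito system have been determined for every finite algebra of commuting nilpotent parameters. All traveling waves have the finite form \eqref{main} or are exponential polynomials. The self-similar background is a two-parameter case of Painlev\'e V, and its partner fields add no movable singularities of their own. The twisted waves also give an exact criterion for localized growing modes of the Ito soliton.

Two cases are not integrated in closed form. One is the underdetermined reduction with an arbitrary static background. The other is the self-similar reduction with a non-nilpotent derivation, where the partner fields solve the linear equations \eqref{tri} and are only shown to be meromorphic. An integral representation for them through the linear problem of Painlev\'e V would be a natural next step.

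\end{document}
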